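\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Se}{{\mathbb S}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bm}{{\boldsymbol\mu}}
\newcommand{\bn}{{\boldsymbol\nu}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Difference operators for quantum $Q$-systems of Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

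\begin{abstract}
We represent the quantum $Q$-system of an arbitrary symmetrizable generalized Cartan matrix by Weyl group invariant $q$-difference operators. The representation extends to the whole quantum upper cluster algebra. The shifts occurring in the generators are weights of fundamental integrable modules. For symmetric matrices, the extremal coefficients are products over roots, with exponents given by Kac polynomials. Acting on the constant $1$, the generators produce the fermionic graded characters of all levels, and the conserved quantities give difference equations for these characters. At level one we obtain raising operators, commuting difference operators and Toda equations for the generating series of Betti numbers of the Nakajima varieties of any quiver without loops.
\end{abstract}

\maketitle

\section{Introduction}

We study the graded characters attached by the fermionic formula to a symmetrizable Kac--Moody algebra $\g$. When $\g$ is of type $ADE$, they are the characters of Feigin--Loktev fusion products \cite{FL} of Kirillov--Reshetikhin (KR) modules. For any symmetric Cartan matrix, the characters of level one are the generating series of Betti numbers of Nakajima quiver varieties \cite{Ha,Mo}.

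In type $A$, Di Francesco and Kedem \cite{DK3} generated these characters by $q$-difference operators which obey the quantum $Q$-system, and derived difference equations from its conserved quantities. They later found such operators for the classical types \cite{DK4}, using Macdonald--Koornwinder duality. For $GL_n$ the operators have a geometric meaning on the affine Grassmannian \cite{FT,CW}. In affine type $A$, solutions built from Nekrasov functions were proposed in \cite{BGM}; see also \cite{DK5} for a difference equation of affine type. These constructions start from a known family of special functions or from a known space.

In this paper we start from the Cartan matrix alone. We conjugate monomials by an infinite ordered product of quantum dilogarithms, after which the $Q$-system relations are easy. The product does not look symmetric, and our main task is to show that the resulting operators are invariant under the Weyl group $W$. The proof is the same in finite, affine and indefinite type.

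Here are the main statements. For weights $\mu,\nu$, let $\Gamma_\nu z^\mu=q^{-(\nu,\mu)}z^\mu\,\Gamma_\nu$. Our $q$ is the inverse of that of \cite{DK3}. We construct operators $\D_{\nu,k}$, $k\in\Z$, which are multiplicative in $\nu$ and have the following properties.

\vskip.1in
\noindent{\bf Theorems \ref{relations} and \ref{coeffs}.} {\it The operators $\D_{\nu,k}$ satisfy the quantum $Q$-system
$$q^{-(\om_i,\om_i)}\,\D_{\om_i,k+1}\D_{\om_i,k-1}=\D_{\om_i,k}^2-\D_{2\om_i-\al_i,k}.$$
For dominant $\nu$ they are $W$-invariant, and
$$\D_{\nu,k}=\sum_{\mu}a_{\nu,\mu}(z)\,q^{-k(\mu,\mu)/2}z^{k\mu}\,\Gamma_\mu ,$$
where $\mu$ runs over the weights of the integrable module $L(\nu)$. If the Cartan matrix is symmetric, with Kac polynomials $A_\al(q)=\sum_sA_{\al,s}q^s$, then for $\mu\in W\nu$
$$a_{\nu,\mu}(z)=\prod_{\al:\ (\mu,\al)>0}\ \prod_{s\ge0}\,(q^sz^{-\al};q)_{(\mu,\al)}^{-A_{\al,s}} .$$}

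\noindent The other coefficients are computed by a finite recursion. The symmetry is not confined to the generators.

\vskip.1in
\noindent{\bf Theorem \ref{cluster}.} {\it The quantum upper cluster algebra of the $Q$-system embeds in the algebra of $W$-invariant difference operators, and its image preserves the space of $W$-invariant series.}
\vskip.1in

A graded character $\chi_\bl$ of level $K$ is indexed by dominant weights $\bl=(\lambda_1,\dots,\lambda_K)$. The coefficient of $\om_i$ in $\lambda_k$ counts the KR factors of highest weight $k\om_i$.

\vskip.1in
\noindent{\bf Theorem \ref{raising}.} {\it The graded characters are $W$-invariant, and
$$\chi_\bl=q^{\frac12\sum_{k,l}\min(k,l)(\lambda_k,\lambda_l)}\ \D_{\lambda_K,K}\cdots\D_{\lambda_2,2}\,\D_{\lambda_1,1}\cdot1 .$$}

\noindent Theorem \ref{diffeq} gives the difference equations in $\bl$ at every level. Corollary \ref{quiver} states the consequences for quiver varieties.

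Several ingredients come from earlier work. Ordered products of quantum dilogarithms belong to wall-crossing theory \cite{KS}, and are used for line operators of gauge theories in \cite{CN}. The description of time translation by a Gaussian on one side and by dilogarithms on the other is central to \cite{SS,DK4}. The coefficients of our product satisfy the fermionic recursion of \cite{FFJMM}. Characters are written as ratios of fermionic sums in \cite{KNT} at $q=1$, and in \cite{Ha,Mo} at level one.

Section \ref{defs} fixes the notation. In Section \ref{realization} we define the operators and prove the relations. Section \ref{weyl} is devoted to Weyl group invariance, and Section \ref{chars} to graded characters. Two computations are deferred to the Appendix.

\section{Notations and definitions}\label{defs}

\subsection{Series and difference operators}

Let $C=(C_{ij})_{i,j\in[1,r]}$ be a generalized Cartan matrix, and let $d_i$ be positive integers such that $d_iC_{ij}$ is symmetric. We take $d_i=1$ if $C$ is symmetric. Let $P$ be a weight lattice with a rational symmetric form, containing linearly independent simple roots $\al_i$ and fundamental weights $\om_i$, so that
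$$(\al_i,\al_j)=d_iC_{ij},\qquad(\al_i,\om_j)=d_i\delta_{ij},\qquad \nu^{(i)}:=(\nu,\al_i)/d_i\in\Z\quad(\nu\in P).$$
The group $W$ is generated by $s_i\nu=\nu-\nu^{(i)}\al_i$, and $P=P^W\oplus\bigoplus_i\Z\om_i$. Put $Q_+=\sum_i\Z_{\ge0}\al_i$, and fix a linear function ${\rm ht}$ on $P$ with ${\rm ht}(\al_i)=1$.

The ground field is $\F=\bigcup_N\mathbb C(q^{1/N})$, and $q_i=q^{d_i}$. We write $(x;q)_m=\prod_{j=0}^{m-1}(1-q^jx)$, and define the formal series $(x;q)_\infty$ as the inverse of $\sum_mx^m/(q;q)_m$. For $\beta=\sum m_i\al_i\in Q_+$, set
$$[\beta]=\prod_i(q_i^{-1};q_i^{-1})_{m_i}.$$

Let $\Se$ be the ring of series $\sum f_\mu z^\mu$ supported in a finite union of sets $\mu_0-Q_+$. The largest height in the support of $f\neq0$ is denoted by $\deg f$. It is additive on products. Fractions with denominators $1-q^sz^\beta$, $\beta\in\pm Q_+$, are always expanded in $\Se$. A series is {\em invariant} if $f_{w\mu}=f_\mu$ for all $w\in W$ and $\mu\in P$.

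Let $\T$ be the quantum torus with basis $z^\mu\Gamma_\nu$ ($\mu,\nu\in P$), where $\Gamma_\nu\Gamma_{\nu'}=\Gamma_{\nu+\nu'}$ and $\Gamma_\nu z^\mu=q^{-(\nu,\mu)}z^\mu\Gamma_\nu$. Define
$$X_k(\nu)=q^{-k(\nu,\nu)/2}z^{k\nu}\Gamma_\nu,\qquad Y_{i,k}=X_k(-\al_i)\qquad(k\in\Z).$$
These satisfy
\begin{gather}
X_k(\nu)X_k(\mu)=X_k(\nu+\mu),\qquad X_k(\nu)X_l(\mu)=q^{(k-l)(\nu,\mu)}X_l(\mu)X_k(\nu),\label{Xcomm}\\
X_{k+1}(\nu)X_{k-1}(\nu)=q^{(\nu,\nu)}X_k(2\nu).\label{Xsq}
\end{gather}

Let $\DD_k$ be the ring of formal power series in the $q$-commuting variables $z^{-\al_i}$ and $Y_{i,k}$, with its adic topology. Since $Y_{i,k+1}=q_i^{-1}z^{-\al_i}Y_{i,k}$, we have $\DD_{k+1}\subset\DD_k$. A {\em difference operator} is an element of the ring $\DD=\bigcup_k\T\,\DD_k$. It has a unique expression $\sum_\mu a_\mu\Gamma_\mu$ with $a_\mu\in\Se$. The subring $\T\,\DD_1$ acts on $\Se$, with $\Gamma_\nu\cdot1=1$.

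{\em Time translation} is the automorphism $\tau$ of $\DD$ which fixes $\Se$ and sends $X_k(\nu)$ to $X_{k+1}(\nu)$. We write $\Ad(U)F=UFU^{-1}$.

\subsection{The quantum $Q$-system}

A solution of the quantum $Q$-system of $C$ is a family of invertible elements $\Q_{\nu,k}$ ($\nu\in P$, $k\in\Z$) of an $\F$-algebra such that
\begin{gather}
\Q_{\nu,k}\Q_{\mu,k}=\Q_{\nu+\mu,k},\qquad \Q_{\nu,k+1}\Q_{\mu,k}=q^{(\nu,\mu)}\Q_{\mu,k}\Q_{\nu,k+1},\label{Q1}\\
q^{-(\om_i,\om_i)}\Q_{\om_i,k+1}\Q_{\om_i,k-1}=\Q_{2\om_i,k}-\Q_{2\om_i-\al_i,k},\label{Q2}\\
q^{-(\zeta,\zeta)}\Q_{\zeta,k+1}\Q_{\zeta,k-1}=\Q_{2\zeta,k}\qquad(\zeta\in P^W).\label{Q3}
\end{gather}
The last term of \eqref{Q2} is $\Q_{\zeta_i,k}\prod_{j\ne i}\Q_{\om_j,k}^{-C_{ji}}$ for some $\zeta_i\in P^W$. The $\Q_{\zeta,k}$ are coefficient variables, which can be omitted when $C$ is invertible. In the terminology of \cite{DK3}, this is the dual system.

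Take $\Q_{\nu,0}=X_0(\nu)$ and $\Q_{\nu,1}=X_1(\nu)$ as initial data in $\T$. Then
$$\Q_{\om_i,-1}=X_{-1}(\om_i)(1-Y_{i,0}),\qquad\Q_{\om_i,2}=(1-Y_{i,1})X_2(\om_i).$$
Let $\mathcal A_i\subset\T$ be generated by the $\Q_{\om_i,k}$ with $-1\le k\le2$, together with the $\Q_{\nu,0}$ and $\Q_{\nu,1}$ with $\nu^{(i)}=0$. We set
$$\mathcal U=\mathcal A_1\cap\dots\cap\mathcal A_r .$$

This is the quantum upper cluster algebra of the system. Indeed, rescale $X_k(\nu)$ by a character $\varepsilon(\nu)$ of $P$ with $\varepsilon(-\al_i)=-q_i^{1/2}$. The two formulas above become the mutations of a quantum seed in the sense of \cite{BZ}. If all variables except $\Q_{\om_i,0},\Q_{\om_i,1}$ are frozen, the seed is acyclic, so its upper bound is $\mathcal A_i$ \cite[\S7]{BZ}. Hence $\mathcal U$ is the upper bound of the full seed. By \cite[\S5]{BZ}, it is independent of the seed and contains every cluster variable.

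\subsection{Graded characters}

For finitely supported sequences of weights $\bl=(\lambda_k)_{k\ge1}$ and $\bm=(\mu_k)_{k\ge1}$, write
$$|\bl|=\sum_kk\lambda_k,\qquad\langle\bl,\bm\rangle=\sum_{k,l}\min(k,l)(\lambda_k,\mu_l).$$

\begin{defn}
The graded character of $\bl$ is $\chi_\bl=R_\bl/R_0\in\Se$, where
\begin{equation}\label{Rdef}
R_\bl=\sum_{\bm:\ \mu_k\in Q_+}\frac{q^{\langle\bl,\bm\rangle-\frac12\langle\bm,\bm\rangle}}{\prod_k[\mu_k]}\ z^{|\bl|-|\bm|}.
\end{equation}
We write $\chi_\lambda$ when $\bl=(\lambda,0,0,\dots)$.
\end{defn}

This agrees with the usual fermionic formula. For $\mu_k=\sum_im_{i,k}\al_i$, let $p_{i,k}=\sum_l\min(k,l)(\lambda_l-\mu_l)^{(i)}$. The unrestricted fermionic sum of \cite{HKOTY} is
$$N_\bl=\sum_\bm q^{\frac12\langle\bm,\bm\rangle}z^{|\bl|-|\bm|}\prod_{i,k}\frac{(q_i^{p_{i,k}+1};q_i)_{m_{i,k}}}{(q_i;q_i)_{m_{i,k}}} .$$

\begin{lemma}\label{binomial}
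We have $N_\bl=R_\bl\cdot R_0|_{q\to q^{-1}}$. In particular $\chi_\bl=N_\bl/N_0$, and its coefficients lie in $\Z[q,q^{-1}]$.
\end{lemma}

The proof is in the Appendix; compare \cite{Mo} at level one. We use three known results to interpret $\chi_\bl$ when $C$ is symmetric. Choose a quiver with $-C_{ij}$ arrows between $i\neq j$.

\begin{enumerate}
\item Let $\mathfrak M(\beta,\lambda)$ be the smooth Nakajima variety with dimension vector $\beta\in Q_+$ and framing $(\lambda^{(i)})_i$, for dominant $\lambda$. Let $2d$ be its complex dimension. Hausel's formula \cite{Ha} states that
\begin{equation}\label{hausel}
\chi_\lambda=\sum_{\beta\in Q_+}z^{\lambda-\beta}\sum_jq^{d-j}\dim H^{2j}(\mathfrak M(\beta,\lambda)).
\end{equation}

\item For a positive root $\al$, let $A_\al(q)=\sum_sA_{\al,s}q^s$ count the absolutely indecomposable representations of dimension $\al$ over the field with $q$ elements, and set $A_{-\al}=A_\al$. Then $A_{w\al}=A_\al$, and $A_\al=1$ for real roots \cite{K1}. Hua's formula \cite{Hua} states that
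\begin{equation}\label{hua}
R_0=\prod_{\al>0}\prod_s(q^sz^{-\al};q)_\infty^{A_{\al,s}} .
\end{equation}

\item In type $ADE$, consider the fusion product which has $\lambda_k^{(i)}$ KR factors of highest weight $k\om_i$. For dominant $\kappa$, the graded multiplicity of $L(\kappa)$ in it is the coefficient of $z^\kappa$ in $N_\bl$ \cite{AK,DK1,DK2}.
\end{enumerate}

\section{A realization of the quantum $Q$-system}\label{realization}

\subsection{The operators}

The quantum dilogarithm $E_i(Y)=\sum_mY^m/[m\al_i]$ satisfies
\begin{equation}\label{dilog}
E_i(q_i^{-1}Y)=(1-Y)E_i(Y).
\end{equation}
For fixed $k$ the $Y_{i,k}$ commute. Define
$$\E_k=\prod_{i=1}^rE_i(Y_{i,k})=\sum_{\beta\in Q_+}\frac{X_k(-\beta)}{[\beta]},\qquad\Psi_k=\cdots\E_{k+3}\,\E_{k+2}\,\E_{k+1}.$$
The product converges to an invertible element of $\DD_{k+1}$. Moving all shifts to the right gives, for a finitely supported sequence $\bn$,
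\begin{equation}\label{onone}
\cdots X_2(\nu_2)X_1(\nu_1)\cdot1=q^{-\frac12\langle\bn,\bn\rangle}z^{|\bn|}.
\end{equation}
Thus $\Psi_0\cdot1=R_0$. The operators $U_k=R_0^{-1}\Psi_k$ therefore satisfy
\begin{equation}\label{Uprop}
U_{k-1}=U_k\E_k,\qquad\tau(U_k)=U_{k+1},\qquad U_0\cdot1=1 .
\end{equation}

\begin{defn}
For $\nu\in P$ and $k\in\Z$, let $\D_{\nu,k}=\Ad(U_k)X_k(\nu)$.
\end{defn}

We have $\tau(\D_{\nu,k})=\D_{\nu,k+1}$. Since $\E_k$ commutes with $X_k(\nu)$, we also have
\begin{equation}\label{twocuts}
\D_{\nu,k}=\Ad(U_{k-1})X_k(\nu).
\end{equation}

\begin{thm}\label{relations}
The operators $\D_{\nu,k}$ satisfy \eqref{Q1}--\eqref{Q3}. Moreover, if ${\rm dist}$ denotes distance in the Dynkin diagram, then
\begin{equation}\label{long}
\D_{\om_i,k}\D_{\om_j,l}=q^{(k-l)(\om_i,\om_j)}\D_{\om_j,l}\D_{\om_i,k}\qquad(|k-l|\le{\rm dist}(i,j)+1).
\end{equation}
\end{thm}

\begin{proof}
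By \eqref{twocuts}, the single automorphism $\Ad(U_k)$ sends $X_k(\mu)$ to $\D_{\mu,k}$ and $X_{k+1}(\nu)$ to $\D_{\nu,k+1}$. So \eqref{Q1} follows from \eqref{Xcomm}. For $\zeta\in P^W$ we have $\D_{\zeta,k}=X_k(\zeta)$, and \eqref{Q3} is \eqref{Xsq}.

The monomial $X=X_{k-1}(\om_i)$ commutes with $Y_{j,k}$ for $j\ne i$, and $Y_{i,k}X=q_i^{-1}XY_{i,k}$. By \eqref{dilog}, $\Ad(\E_k)X=X(1-Y_{i,k})$. Therefore
$$\D_{\om_i,k+1}\D_{\om_i,k-1}=\Ad(U_k)\big(X_{k+1}(\om_i)X_{k-1}(\om_i)(1-Y_{i,k})\big),$$
and \eqref{Q2} follows from \eqref{Xsq}.

For \eqref{long}, call $h\in\Z^r$ a height function if $|h_a-h_b|\le1$ for adjacent nodes $a,b$. Let $\Psi_h$ be the product of the $E_a(Y_{a,n})$ with $n>h_a$, ordered as before.

Suppose $h\le h'$ are height functions. If $h'_b<n'\le n\le h'_a$, then $a\ne b$, and either $a,b$ are not adjacent or $n=n'$. In both cases $Y_{a,n}$ commutes with $Y_{b,n'}$. So the factors of $\Psi_h$ which are absent from $\Psi_{h'}$ can be moved to the right end.

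Apply this to $h$ and to the constant function $h_i$, taking $h'$ to be their maximum. It shows that $\Psi_h^{-1}\Psi_{h_i}$ is a product of factors $E_a(Y_{a,n})^{\pm1}$ with $a\ne i$. These commute with every $X_m(\om_i)$. Hence, for every node $i$,
$$\D_{\om_i,m}=\Ad(R_0^{-1}\Psi_h)X_m(\om_i)\qquad(m=h_i,\ h_i+1).$$
If $0<l-k\le{\rm dist}(i,j)+1$, the height function $h_a=k+\min({\rm dist}(i,a),l-k-1)$ has $h_i=k$ and $h_j=l-1$. Now \eqref{long} follows from \eqref{Xcomm}.
\end{proof}

\subsection{Uniqueness and the rank one case}

Fix $i$, and write $\om=\om_i$. For $D=\sum_{\beta\in Q_+}a_\beta\Gamma_{\om-\beta}$, put
$$G(D)=D^2-q^{-(\om,\om)}\tau(D)\,\tau^{-1}(D).$$

\begin{lemma}\label{unique}
Suppose $a_0\neq0$ and $\beta\ne0$. Then $a_\beta$ is determined by the $a_\gamma$ with $\gamma<\beta$ and by the coefficient of $\Gamma_{2\om-\beta}$ in $G(D)$.
\end{lemma}

\begin{proof}
The difference $b$ of two possible values of $a_\beta$ satisfies
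$$(1-\kappa z^{\beta})\,a_0\,(\Gamma_\om\cdot b)+(1-\kappa'z^{-\beta})\,b\,(\Gamma_{\om-\beta}\cdot a_0)=0,$$
where $\kappa,\kappa'$ are powers of $q$. If $b\ne0$, the degree of the first term exceeds that of the second by ${\rm ht}(\beta)>0$. This is impossible.
\end{proof}

Let $x=z^{-\al_i}$. Keeping only the dilogarithms of the node $i$, define
$$U_k^{(i)}=(x;q_i)_\infty^{-1}\ \cdots E_i(Y_{i,k+2})E_i(Y_{i,k+1}).$$
We compare it with the two-term operator
$$B_{i,k}=\frac1{1-x}X_k(\om_i)+\frac1{1-x^{-1}}X_k(s_i\om_i),$$
which is the $\mathfrak{sl}_2$ operator of \cite{DK3} with spectator variables.

\begin{lemma}\label{Bcheck}
We have $G(B_{i,0})=\Gamma_{2\om_i-\al_i}$.
\end{lemma}

This is verified in the Appendix.

\begin{lemma}\label{rankone}
We have $U_0^{(i)}\cdot1=1$. If $n=\nu^{(i)}\ge0$, then
$$\Ad(U_k^{(i)})X_k(\nu)=B_{i,k}^n\,X_k(\nu-n\om_i).$$
\end{lemma}

\begin{proof}
If $\mu^{(i)}=0$, then $X_k(\mu)$ commutes with $U_k^{(i)}$. By multiplicativity and time translation, the formula therefore reduces to $\nu=\om_i$ and $k=0$.

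Let $D=\Ad(U_0^{(i)})\Gamma_{\om_i}$. Its leading coefficient is $(q_ix;q_i)_\infty/(x;q_i)_\infty=1/(1-x)$. The proof of \eqref{Q2} applies to $U_k^{(i)}$, and gives
$$G(D)=\Ad(U_0^{(i)})\Gamma_{2\om_i-\al_i}=\Gamma_{2\om_i-\al_i}.$$
Lemmas \ref{unique} and \ref{Bcheck} now give $D=B_{i,0}$, by induction on $\beta$.

Since $B_{i,0}\cdot1=1$, the series $(U_0^{(i)})^{-1}\cdot1$ is fixed by $\Gamma_{\om_i}$. It is a power series in $x$ with constant term $1$, and $\Gamma_{\om_i}$ sends $x$ to $q_ix$. So it equals $1$.
\end{proof}

\section{Weyl group invariance}\label{weyl}

\subsection{Regular operators}

The group $W$ does not act on $\DD$, so we must say what invariance means. Fix $i$. The {\em $i$-class} of $z^\mu\Gamma_\nu$ is the image of $(\mu,\nu)$ in $(P/\Z\al_i)^2$. Collecting terms by $i$-class splits an operator into {\em $i$-components}. The generators of $\DD_k$ attached to the nodes $j\neq i$ have linearly independent $i$-classes. Hence each component of a product is a finite sum of products of components.

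\begin{defn}
An operator is {\em $i$-regular} if each of its $i$-components
\begin{enumerate}
\item is a finite sum of terms $z^\mu f(z^{-\al_i})\Gamma_\nu$, with $f$ a rational function;
\item is unchanged by the substitution $z^\mu\mapsto z^{s_i\mu}$, $\Gamma_\nu\mapsto\Gamma_{s_i\nu}$;
\item preserves the space of $s_i$-invariant Laurent polynomials.
\end{enumerate}
It is {\em $W$-invariant} if (1) and (2) hold for all $i$, and {\em regular} if it is $i$-regular for all $i$.
\end{defn}

For a $W$-invariant operator $\sum a_\mu\Gamma_\mu$ we have $a_{s_i\mu}=s_i(a_\mu)$, where $s_i$ acts on each $i$-component as on a rational function. For a finite operator with rational coefficients this is invariance in the ordinary sense.

We shall use three immediate consequences of the definition.
\begin{enumerate}
\item[(a)] The $i$-regular operators form a subalgebra of $\DD$.
\item[(b)] If $F\in\DD_k$ is $i$-regular and its component of class zero is $1$, then $F^{-1}=\sum_n(1-F)^n$ is $i$-regular.
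\item[(c)] A regular operator in $\T\,\DD_1$ preserves invariant series. Indeed, an $i$-component of an invariant series is symmetric and bounded above, so it is a Laurent polynomial.
\end{enumerate}

The operator $B_{i,k}$ has a single $i$-component, and it is $i$-regular. To see (3), let $f$ be an $s_i$-invariant Laurent polynomial and let $g=X_k(\om_i)\cdot f$. Then $B_{i,k}\cdot f=(g-x\,s_ig)/(1-x)$, and the numerator is divisible by $1-x$. The monomials $X_k(\mu)$ with $\mu^{(i)}=0$ are $i$-regular as well.

\subsection{Reduction to rank one}

The following factorization is the main step.

\begin{thm}\label{factor}
For every $i$ and $k$ we have $U_k=V_k\,U_k^{(i)}$, where $V_k$ and $V_k^{-1}$ are $i$-regular. Moreover, $R_0/(z^{-\al_i};q_i)_\infty$ is $s_i$-invariant.
\end{thm}

\begin{proof}
Let $x=z^{-\al_i}$, and put
$$\Phi_k=(x;q_i)_\infty^{-1}\,\Psi_k\,(U_k^{(i)})^{-1},\qquad\widehat Y_{j,l}=\Ad(U_l^{(i)})Y_{j,l}\quad(j\ne i).$$
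From $\Psi_{l-1}=\Psi_l\E_l$ and $U_{l-1}^{(i)}=U_l^{(i)}E_i(Y_{i,l})$ we obtain
$$\Phi_{l-1}=\Phi_l\prod_{j\ne i}E_j(\widehat Y_{j,l}).$$
As $l\to\infty$, $\Phi_l$ tends to $1$ in $\DD_{k+1}$. Hence
\begin{equation}\label{Phi}
\Phi_k=\cdots\prod_{j\ne i}E_j(\widehat Y_{j,k+2})\ \prod_{j\ne i}E_j(\widehat Y_{j,k+1}).
\end{equation}

We now use the sign of the off-diagonal entries of $C$. For $j\neq i$ we have $(-\al_j)^{(i)}=-C_{ij}\ge0$, so Lemma \ref{rankone} gives
$$\widehat Y_{j,l}=B_{i,l}^{-C_{ij}}\,X_l(-\al_j+C_{ij}\om_i).$$
This operator is $i$-regular, and it is homogeneous of $i$-class $(-l\al_j,-\al_j)$.

Expand \eqref{Phi} into monomials in the $\widehat Y_{j,l}$. The $i$-class of a monomial determines the number of its factors and the sum of their indices $l$. Since all these indices exceed $k$, each class contains finitely many monomials. Thus $\Phi_k$ is $i$-regular. Its component of class zero is $1$, so $\Phi_k^{-1}$ is $i$-regular too.

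Let $g=R_0/(x;q_i)_\infty$. Since $U_0^{(i)}\cdot1=1$ and $\Psi_0\cdot1=R_0$, we have $g=\Phi_0\cdot1$. In $\Phi_0$ all indices $l$ are positive, so finitely many monomials contribute to each $i$-component of $g$. These components are therefore $s_i$-invariant Laurent polynomials, and the one of class zero is $1$. Thus $g^{\pm1}$ is $i$-regular, and we may take $V_k=g^{-1}\Phi_k$.
\end{proof}

\begin{cor}\label{Dreg}
If $\nu^{(i)}\ge0$, then $\D_{\nu,k}$ is $i$-regular. In particular, $\D_{\nu,k}$ is regular for dominant $\nu$.
\end{cor}

\begin{proof}
With $n=\nu^{(i)}$, we have $\D_{\nu,k}=V_k\,B_{i,k}^nX_k(\nu-n\om_i)\,V_k^{-1}$.
\end{proof}

\begin{thm}\label{cluster}
The homomorphism $\pi=\Ad(U_0):\T\to\T\,\DD_1$ is injective, and every element of $\pi(\mathcal U)$ is regular. In particular, every quantum cluster variable is represented by a $W$-invariant difference operator which preserves invariant series.
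\end{thm}

\begin{proof}
Injectivity is clear. By \eqref{twocuts}, $\pi(\Q_{\nu,k})=\D_{\nu,k}$ for $k=0,1$. By Theorem \ref{relations}, the same holds for $\nu=\om_i$ and $k=-1,2$. Corollary \ref{Dreg} then shows that $\pi$ sends every generator of $\mathcal A_i$ to an $i$-regular operator. The theorem follows from (a) and (c).
\end{proof}

\subsection{The coefficients}

Write
$$\Psi_0=\sum_{\beta\in Q_+}\psi_\beta\,\Gamma_{-\beta},\qquad\Ad(\Psi_0)\Gamma_\nu=\sum_{\beta\in Q_+}r_{\nu,\beta}\,\Gamma_{\nu-\beta}.$$
Then $\psi_0=r_{\nu,0}=1$. Comparing coefficients in $\Psi_0=\tau(\Psi_0)\E_1$ and in $(\Ad(\Psi_0)\Gamma_\nu)\Psi_0=\Psi_0\Gamma_\nu$ gives, for $\beta\neq0$,
\begin{gather}
\big(q^{(\beta,\beta)/2}z^\beta-1\big)\,\psi_\beta=\sum_{0\le\gamma<\beta}\frac{\psi_\gamma}{[\beta-\gamma]},\label{rec1}\\
r_{\nu,\beta}=\psi_\beta-\sum_{0\le\gamma<\beta}r_{\nu,\gamma}\,(\Gamma_{\nu-\gamma}\cdot\psi_{\beta-\gamma}).\label{rec2}
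\end{gather}
So all $\psi_\beta$ and $r_{\nu,\beta}$ are rational functions of $z$. Equation \eqref{rec1} is the fermionic recursion of \cite{FFJMM}.

\begin{thm}\label{coeffs}
Let $\nu$ be dominant. Then $\D_{\nu,k}$ is $W$-invariant, and
\begin{equation}\label{expansion}
\D_{\nu,k}=\sum_{\mu}a_{\nu,\mu}\,X_k(\mu),\qquad a_{\nu,\mu}=r_{\nu,\nu-\mu}\,\frac{\Gamma_\mu\cdot R_0}{R_0}.
\end{equation}
The coefficients have the following properties.
\begin{enumerate}
\item $a_{\nu,\mu}=0$ unless $\mu$ is a weight of $L(\nu)$.
\item If $C$ is symmetric and $\mu\in W\nu$, then
\begin{equation}\label{extremal}
a_{\nu,\mu}=\prod_{\al:\ (\mu,\al)>0}\ \prod_s\,(q^sz^{-\al};q)_{(\mu,\al)}^{-A_{\al,s}},
\end{equation}
where $\al$ runs over roots of both signs.
\item If $C$ is of finite type, then $R_0=\prod_{\al>0}(z^{-\al};q^{(\al,\al)/2})_\infty$, and $\D_{\nu,k}$ is a finite sum with rational coefficients.
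\end{enumerate}
\end{thm}

\begin{proof}
Invariance is Corollary \ref{Dreg}. Formula \eqref{expansion} holds for $k=0$ by definition, and for all $k$ by time translation.

(1) The set of $\mu$ with $a_{\nu,\mu}\ne0$ is $W$-stable and lies in $\nu-Q_+$. Each of its orbits contains a dominant element, namely one of maximal height. By \cite[Prop.~11.2]{K2}, a dominant $\mu=\nu-\beta$ is a weight of $L(\nu)$ if and only if every connected component of the support of $\beta$ contains a node $j$ with $\nu^{(j)}>0$.

Suppose a component $J$ contains no such node, and let $J'$ be the rest of the support. To compute $r_{\nu,\beta}$ we may delete from $\Psi_0$ all dilogarithms of nodes outside $J\cup J'$. What remains factors as $\Psi^{J'}\Psi^J$, and $\Psi^J$ commutes with $\Gamma_\nu$. Only nodes of $J'$ then occur in the conjugate of $\Gamma_\nu$, so $r_{\nu,\beta}=0$.

(2) For $\mu=\nu$, formula \eqref{extremal} follows from \eqref{hua} and \eqref{expansion}. For $\mu\in W\nu$, only finitely many negative roots occur in the product, so it defines an element of $\Se$. Since $A_{s_i\al}=A_\al$, the reflection $s_i$ sends the product for $\mu$ to the product for $s_i\mu$. We conclude by invariance.

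(3) The reflection $s_i$ permutes the positive roots other than $\al_i$. By the last assertion of Theorem \ref{factor}, the quotient of $R_0$ by the stated product is therefore invariant. Its support lies in $-Q_+$. In finite type the only $W$-orbit inside $-Q_+$ is $\{0\}$, so the quotient is $1$. Hence $(\Gamma_\mu\cdot R_0)/R_0$ is rational. The sum is finite by (1).
\end{proof}

\begin{example}\label{typeA}
For minuscule $\nu$ in type $ADE$, formula \eqref{extremal} gives all the coefficients. For $\mathfrak{gl}_{r+1}$, with $P=\Z^{r+1}$, it gives
$$q^{ka/2}\,\D_{\om_a,k}=\sum_{|J|=a}\ \prod_{j\in J}z_j^k\prod_{j\in J,\ l\notin J}\frac{z_j}{z_j-z_l}\ \prod_{j\in J}\Gamma_{e_j}.$$
These are the operators $M_{a,k}$ of \cite{DK3}, with $q$ inverted.
\end{example}

\begin{example}
Let $\theta$ be the highest root in type $ADE$, for instance in type $E_8$. The weights of $L(\theta)$ are the roots and $0$. Since $\D_{\theta,0}\cdot1=1$ by \eqref{Uprop}, we get
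$$\D_{\theta,k}=1+\sum_{\mu\ {\rm root}}\frac{1}{(1-z^{-\mu})(1-qz^{-\mu})\prod_{(\mu,\al)=1}(1-z^{-\al})}\,\big(q^{-k}z^{k\mu}\Gamma_\mu-1\big).$$
\end{example}

\begin{example}
In type $A_1^{(1)}$, put $\delta=\al_1+\al_2$, $u=z^{-\delta}$ and $y=z^{-\al_2}$. The first non-extremal weight of $L(\om_1)$ is $\om_1-\delta$. The recursions \eqref{rec1} and \eqref{rec2} give
$$\frac{a_{\om_1,\om_1-\delta}}{a_{\om_1,\om_1}}=-\frac{q^2(1+q)\,u}{(1-u)(1-qu)(1-qy)(1-q/y)} .$$
The individual terms of \eqref{rec2} have poles at $z^{-\al_1}=1$ and $z^{-\al_1}=q$, which cancel. The result is symmetric under $y\mapsto1/y$, as $s_2$-invariance requires.
\end{example}

\section{Raising operators and difference equations}\label{chars}

\subsection{Raising operators}

\begin{thm}\label{raising}
For any weights $\bl=(\lambda_1,\dots,\lambda_K)$,
\begin{equation}\label{raise}
\chi_\bl=q^{\frac12\langle\bl,\bl\rangle}\ \D_{\lambda_K,K}\cdots\D_{\lambda_1,1}\cdot1 .
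\end{equation}
If all $\lambda_k$ are dominant, then $\chi_\bl$ is $W$-invariant. In type $ADE$ it is then the graded character of the fusion product of KR modules attached to $\bl$.
\end{thm}

\begin{proof}
By \eqref{Uprop}, $U_k^{-1}U_{k-1}=\E_k$ and $U_1^{-1}\cdot1=\E_1\cdot1$. Therefore
$$\D_{\lambda_K,K}\cdots\D_{\lambda_1,1}\cdot1=R_0^{-1}\,\Psi_K\,X_K(\lambda_K)\E_K\cdots X_1(\lambda_1)\E_1\cdot1 .$$
Expand every $\E_k$, and apply \eqref{onone} with $\bn=\bl-\bm$. Comparison with \eqref{Rdef} shows that the right side is $q^{-\frac12\langle\bl,\bl\rangle}R_\bl/R_0$. This proves \eqref{raise}. Invariance follows from Corollary \ref{Dreg} and (c).

In type $ADE$, Lemma \ref{binomial} and Theorem \ref{coeffs}(3) give $N_0=\prod_{\al>0}(1-z^{-\al})$, because inverting $q$ turns $(x;q)_\infty$ into $1/(qx;q)_\infty$. By the Weyl character formula, the multiplicity of $L(\kappa)$ in the invariant series $\chi_\bl$ is the coefficient of $z^\kappa$ in $N_0\chi_\bl=N_\bl$. As recalled in Section \ref{defs}, this is its graded multiplicity in the fusion product.
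\end{proof}

\subsection{Conserved quantities}

For $f\in\Se$, define scalars $h_{\mu,\gamma}(f)$ by
$$H_f:=\Psi_0^{-1}f\,\Psi_0=\sum_{\mu\in P,\ \gamma\in Q_+}h_{\mu,\gamma}(f)\,z^\mu\Gamma_{-\gamma}.$$
Since $\Psi_0\in\DD_1$, only pairs with $\mu+\gamma\in{\rm supp}(f)-Q_+$ occur. In particular, there are finitely many $\gamma$ for each $\mu$. The $H_f$ commute with one another. The main case is that in which $f$ is the character of an integrable highest weight module.

\begin{thm}\label{diffeq}
Let $f\in\Se$.
\begin{enumerate}
\item The following expression is a conserved quantity of the quantum $Q$-system: for every $k\in\Z$,
$$\sum_{\mu,\gamma}h_{\mu,\gamma}(f)\,q^{(\mu,\mu)/2}\,\D_{\mu,k+1}\D_{-\mu-\gamma,k}=f .$$
\item For $K\ge1$ and $\bl=(\lambda_1,\dots,\lambda_K)$,
\begin{equation}\label{toda}
f\,\chi_\bl=\sum_{\mu,\gamma}h_{\mu,\gamma}(f)\,q^{(\gamma,|\bl|)-\frac{K-1}2(\gamma,\gamma)}\,\chi_{\bl+\mu\epsilon_K-(\mu+\gamma)\epsilon_{K-1}} .
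\end{equation}
Here $\mu\epsilon_k$ is the sequence whose only entry is $\mu$ in position $k$, and $\epsilon_0=0$.
\item Let $K=1$. After summation over $\gamma$, equation \eqref{toda} involves only dominant indices, for every dominant $\lambda$, if and only if $f$ is invariant.
\end{enumerate}
\end{thm}

\begin{proof}
We have $z^\mu\Gamma_{-\gamma}=q^{(\mu,\mu)/2}X_1(\mu)X_0(-\mu-\gamma)$ and $f=\Ad(U_0)H_f$. This is (1) for $k=0$. The general case follows by applying $\tau^k$, which fixes $f$.

For (2), apply (1) with $k=K-1$ to \eqref{raise}. Moving $\D_{-\mu-\gamma,K-1}$ to the right of $\D_{\lambda_K,K}$ produces the factor $q^{(\mu+\gamma,\lambda_K)}$. When $K=1$, we also use $\D_{\nu,0}\cdot1=1$. Let $\bl'$ be the shifted sequence in \eqref{toda}. Since $\langle\bl,\bl\rangle=\sum_{l\geq1}(\sigma_l,\sigma_l)$ with $\sigma_l=\sum_{k\ge l}\lambda_k$, we find
$$\tfrac12\langle\bl,\bl\rangle-\tfrac12\langle\bl',\bl'\rangle=-(\mu,\lambda_K)-\tfrac12(\mu,\mu)+(\gamma,|\bl|-\lambda_K)-\tfrac{K-1}2(\gamma,\gamma).$$
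Adding $(\mu+\gamma,\lambda_K)+\frac12(\mu,\mu)$ gives the exponent in \eqref{toda}. The sum converges in $\Se$, because $\chi_{\bl'}$ has highest term $z^{|\bl|+(\mu+\gamma)-K\gamma}$.

For (3), note that $\chi_\kappa$ is $z^\kappa$ plus lower terms, for every $\kappa\in P$. So every series has a unique expansion in the $\chi_\kappa$. Subtract from an invariant series all the terms of its expansion with dominant $\kappa$. The remainder is invariant. If it were nonzero, its monomials of maximal height would be non-dominant, which is impossible. Thus the invariant series are exactly those whose expansions involve only dominant $\kappa$. Apply this to $f\chi_\lambda$, and take $\lambda=0$ for the converse.
\end{proof}

\begin{remark}
For $\mathfrak{gl}_{r+1}$ and $f=z_1+\dots+z_{r+1}$, equation \eqref{toda} is the difference equation of \cite{DK3}. In infinite type the sum is generally infinite. For $K\ge2$ it may involve sequences with non-dominant entries, for which $\chi_\bl$ is still defined by \eqref{Rdef}.
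\end{remark}

\subsection{Level one and quiver varieties}

\begin{cor}\label{quiver}
For any finite quiver without loops and any dominant $\lambda$, let $\chi_\lambda$ be the generating series \eqref{hausel} of Betti numbers of its Nakajima varieties. Then for every node $i$,
$$\chi_{\lambda+\om_i}=q^{(\lambda,\om_i)+\frac12(\om_i,\om_i)}\,\D_{\om_i,1}\cdot\chi_\lambda,\qquad\D_{\om_i,0}\cdot\chi_\lambda=q^{-(\om_i,\lambda)}\chi_\lambda .$$
The eigenvalue equations determine $\chi_\lambda$ among the series supported in $\lambda-Q_+$ with leading term $z^\lambda$. For every invariant $f$, the $\chi_\lambda$ with dominant $\lambda$ satisfy the closed system of equations
$$f\chi_\lambda=\sum_\mu\Big(\sum_\gamma h_{\mu,\gamma}(f)\,q^{(\gamma,\lambda)}\Big)\chi_{\lambda+\mu}.$$
\end{cor}

\begin{proof}
The first formula follows from \eqref{raise} with $K=1$. Together with \eqref{twocuts}, that equation also gives $\chi_\lambda=U_0\cdot z^\lambda$. So $U_0$ transforms the eigenvalue problem into the one for the $\Gamma_{\om_i}$, whose eigenvalues separate the monomials $z^{\lambda-\beta}$. The last assertion is Theorem \ref{diffeq}.
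\end{proof}

\section{Conclusion}

The raising operators and difference equations of \cite{DK3} exist for every symmetrizable generalized Cartan matrix, and the entire quantum cluster algebra acts by Weyl group invariant difference operators. For symmetric matrices, the product over roots in the type $A$ formula persists, with Kac polynomials in the role of root multiplicities.

Three questions are not settled here. First, in infinite type and at level above one, our graded characters are defined by the fermionic formula; we have neither proved that they are positive nor constructed modules for them. Second, for non-symmetric matrices of finite type, \eqref{Q2} is the $Q$-system of a twisted affine algebra. The untwisted systems of types $B,C,F,G$, whose nodes evolve at different speeds, are not covered. Third, all our operators lie in the Whittaker limit, and we have not treated their deformation by the Macdonald parameter $t$.

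\appendix
\section{Proofs of Lemmas \ref{binomial} and \ref{Bcheck}}

\subsection{Proof of Lemma \ref{binomial}}

The finite $q$-binomial theorem gives, for every $p\in\Z$,
$$\frac{(q^{p+1};q)_m}{(q;q)_m}=\sum_{a+b=m}\frac{q^{ap}}{(q^{-1};q^{-1})_a\,(q;q)_b}.$$
Apply this to each factor of $N_\bl$, so that $\bm=\mathbf a+\mathbf b$. The total exponent of $q$ is
$$\tfrac12\langle\bm,\bm\rangle+\langle\mathbf a,\bl-\bm\rangle=\langle\bl,\mathbf a\rangle-\tfrac12\langle\mathbf a,\mathbf a\rangle+\tfrac12\langle\mathbf b,\mathbf b\rangle .$$
The sums over $\mathbf a$ and $\mathbf b$ separate, and they equal $R_\bl$ and $R_0|_{q\to q^{-1}}$ respectively. The coefficients of $N_\bl$ are Laurent polynomials with integer coefficients, and $N_0$ has constant term $1$. This proves the last assertion.

\subsection{Proof of Lemma \ref{Bcheck}}

Let $\om=\om_i$ and $\om'=\om-\al_i$. For $\mu,\nu\in\{\om,\om'\}$,
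$$q^{-(\om,\om)}X_1(\mu)X_{-1}(\nu)=q^{(\mu,\nu)-(\om,\om)}z^{\mu-\nu}\,\Gamma_{\mu+\nu}.$$
The prefactor is $1$ if $\mu=\nu$, so $\Gamma_{2\om}$ and $\Gamma_{2\om'}$ do not occur in $G(B_{i,0})$. It is $q_i^{-1}x^{-1}$ if $\mu=\om$ and $\nu=\om'$, and it is $q_i^{-1}x$ in the opposite order. The shifts $\Gamma_\om$ and $\Gamma_{\om'}$ send $x$ to $q_ix$ and $q_i^{-1}x$ respectively. Hence the coefficient of $\Gamma_{\om+\om'}$ is
$$\frac{1-q_i^{-1}x^{-1}}{(1-x)(1-q_i^{-1}x^{-1})}+\frac{1-q_i^{-1}x}{(1-x^{-1})(1-q_i^{-1}x)}=1 .$$

\end{document}
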